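\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\ebb}{\mathbb E}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\wscr}{\mathscr W}
\newcommand*{\cscr}{\mathscr C}
\newcommand*{\gb}{\boldsymbol g}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\nc}[1]{\|#1\|_{\circ}}
\newcommand*{\nb}[1]{\|#1\|_{\bullet}}

\begin{document}
\title[Iterated Aluthge Transforms]{Iterated Aluthge Transforms of Subnormal and Hyponormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
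The question of whether the iterated Aluthge transforms of a hyponormal operator converge in the strong operator topology is answered. A consistent family of measures is used to build a subnormal composition operator, Fredholm of index $-1$ and arbitrarily close to an isometry, whose iterated Aluthge transforms do not converge even weakly. On the other hand, the iterated Aluthge transforms of every invertible hyponormal, or merely log-hyponormal, operator are proved to converge strongly to a normal operator. Their unitary polar factors are shown to converge in norm at a polynomial rate. Thus, for Fredholm hyponormal operators, zero is the only value of the index which guarantees convergence.
\end{abstract}
\maketitle

\section{PRELIMINARIES}
\subsection{Introduction}
In 1990 Aluthge attached to a Hilbert space operator with polar decomposition $T=U|T|$ the operator $\Delta(T)=|T|^{1/2}U|T|^{1/2}$ (cf.\ \cite{alu}). Jung, Ko and Pearcy conjectured in \cite{jkp1} that the \emph{Aluthge sequence} $\{\Delta^n(T)\}_{n=0}^\infty$ always converges to a quasinormal operator. For matrices this was confirmed by Ando and Yamazaki in dimension two \cite{an-ya} and by Antezana, Pujals and Stojanoff in general \cite{aps}. In infinite dimensions, weighted shifts show that norm convergence can fail for hyponormal operators and that weak convergence can fail for general ones (cf.\ \cite{jkp2,cjl}). These examples left the following question, which goes back to \cite{jkp2,cjl}: \emph{does the Aluthge sequence of every hyponormal, or $p$-hyponormal, operator converge in the strong operator topology?}

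If $T$ is hyponormal, then the moduli $|\Delta^n(T)|$ increase and so converge strongly. The question is therefore about the polar factors. It has an affirmative answer when these do not move, as for unilateral and bilateral weighted shifts. Other infinite-dimensional results concern the norms $\|\Delta^n(T)\|$ (cf.\ \cite{yam}), certain operators in finite von Neumann algebras (cf.\ \cite{dy-sc}) and centered operators (cf.\ \cite{os-ya}). We know of no earlier answer to the question, even for subnormal operators or for invertible hyponormal ones.

We show that the answer is negative, already for a subnormal operator and the weak operator topology (cf.\ Theorem \ref{diverge}). The tool is the consistency condition of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite{bjjs}, which grew out of Lambert's construction \cite{lam}. It produces a subnormal composition operator from a family of measures that can be prescribed freely on the branches of a tree. It turns out that the same family governs the Aluthge sequence (cf.\ Proposition \ref{growth}). We then let two branches dominate in turn. This last device is a familiar one; Kozma used it for heat kernels in \cite{koz}.

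The adjoint of the operator so obtained has a one-dimensional kernel, and this is essential. We prove that the answer is affirmative for all invertible $p$-hyponormal operators, and that their polar factors even converge in norm (cf.\ Theorem \ref{converge}). Here no result of \cite{bjjs} is used, but the argument resembles its scheme. We adjoin an auxiliary variable and write the operator which measures nonnormality as an integral over it. The dynamics then acts, up to a small error, on the new variable alone, with a scalar Radon-Nikodym derivative (compare \cite[Theorem 7]{bjjs}). The outcome is an operator analogue of the parabolic Harnack inequality of Li and Yau \cite{li-yau} (cf.\ Proposition \ref{harnack}).

There are three parts. The first collects notation and known facts. In the second, Section \ref{disc} describes Aluthge sequences in terms of consistent families, and Section \ref{branch} gives the counterexample. The third part treats invertible operators. Section \ref{one} provides exact formulas for one step of the iteration, Section \ref{dec} a rate of decay, Section \ref{har} the Harnack inequality, and Section \ref{con} the convergence theorem. An elementary probabilistic estimate is deferred to the appendix.

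\subsection{Prerequisites}
All operators are bounded and act on a complex Hilbert space. We write $T_n=\Delta^n(T)$ and $[X,Y]=XY-YX$, and identify a scalar with the corresponding multiple of the identity $I$. An operator $T$ is \emph{$p$-hyponormal}, where $p>0$, if $|T|^{2p}\Ge|T^*|^{2p}$. For $p=1$ and $p=\frac12$ it is called \emph{hyponormal} and \emph{semi-hyponormal}, respectively. It is \emph{log-hyponormal} if it is invertible and $\log|T|\Ge\log|T^*|$. Subnormal operators are hyponormal. By operator monotonicity of the square root and the logarithm, hyponormal operators are semi-hyponormal, and invertible $p$-hyponormal operators are log-hyponormal. Tanahashi \cite{tan} proved that
\begin{align}\label{tana}
\text{if $T$ is log-hyponormal, then $\Delta(T)$ is semi-hyponormal.}
\end{align}
The next fact is due to Aluthge \cite{alu}.

\begin{lem}\label{mono}
If $T$ is semi-hyponormal, then $\Delta(T)$ is hyponormal and $|\Delta(T)|\Ge|T|$.
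\end{lem}
\begin{proof}
Put $A=|T|$. Then $U^*AU\Ge A\Ge UAU^*$. Multiplying on both sides by $A^{1/2}$ gives $|\Delta(T)|^2\Ge A^2\Ge|\Delta(T)^*|^2$.
\end{proof}

Let $M$ and $N$ be positive and invertible. The equation $MX+XN=Y$ has the unique solution
\begin{align}\label{sylv}
X=\int_0^\infty \E^{-tM}Y\E^{-tN}\D t
\end{align}
(cf.\ \cite{bh-ro}). For $M=N$ we denote it by $L_N(Y)$. The map $L_N$ is positive, and
\begin{align}\label{four}
L_N(Y)=\frac12\int_\rbb N^{-\frac12-\I t}\,Y\,N^{-\frac12+\I t}\frac{\D t}{\cosh\pi t}.
\end{align}
Indeed, if $N$ has finite spectrum, this is the formula $\int_\rbb\E^{\I ut}(\cosh\pi t)^{-1}\D t=(\cosh\frac u2)^{-1}$, and the general case follows by approximation. Since $N(N-M)+(N-M)N=N^2-M^2+(N-M)^2$, we have
\begin{align}\label{conc}
N-M\Ge L_N(N^2-M^2).
\end{align}
If $N_s=(N_0^2+sY)^{1/2}$ with $Y\Ge0$, then differentiation of $N_s^2$ yields
\begin{align}\label{deriv}
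N_1-N_0=\int_0^1L_{N_s}(Y)\D s.
\end{align}

Throughout, $b,s,t$ under the expectation sign $\ebb$ are independent random variables: $b$ is uniform on $\{0,1\}$, $s$ is uniform on $[0,1]$, and $t$ has density $(\cosh\pi t)^{-1}$. Note that $\ebb\,\E^{\lambda t}=(\cos\frac\lambda2)^{-1}$ for $|\lambda|<\pi$. We denote by $\nu_m$ the law on $\zbb\times\rbb$ of the sum of $m$ independent copies of $(b,t)$.

\section{A CONSISTENCY TECHNIQUE FOR ALUTHGE SEQUENCES}
\subsection{\label{disc}The discrete case}
In this section we assume the following.
\begin{align}\label{stand1}
\begin{minipage}{68ex}
$X$ is a countably infinite set, $\phi\colon X\to X$ is a surjection, $a\in(0,1)$, and $\{\vartheta_x\}_{x\in X}$ is a family of nonzero finite Borel measures on $[a,1]$ satisfying the consistency condition \eqref{cc}.
\end{minipage}
\end{align}
The condition in question reads
\begin{align}\tag{CC}\label{cc}
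t\,\vartheta_x(\mathrm dt)=\sum_{y\in\phi^{-1}(\{x\})}\vartheta_y(\mathrm dt),\quad x\in X.
\end{align}
Define a measure $\mu$ on $X$ by $\mu(x)=\vartheta_x([a,1])$, and let $T$ be the composition operator $f\mapsto f\circ\phi$ in $L^2(\mu)$. The discrete form of the criterion of \cite{bjjs}, namely \cite[Theorem 35]{bjjs} for the probability measures $\vartheta_x/\mu(x)$, states that
\begin{align}\label{subn}
\text{under \eqref{stand1}, the operator $T$ is subnormal.}
\end{align}
Let $r(x)$ be the largest point of the support of $\vartheta_x$, and let $e_x=\mu(x)^{-1/2}\chi_{\{x\}}$. Put $\mu_0=\mu$ and
\begin{align*}
h_n(x)=\frac{\mu_n(\phi^{-1}(\{x\}))}{\mu_n(x)},\qquad \mu_{n+1}(x)=\mu_n(x)\,h_n(x)^{1/2}.
\end{align*}
For a single step, formula \eqref{shift} below is contained in Trepkowski's description of Aluthge transforms of weighted shifts on directed trees \cite{tre}.

\begin{lem}\label{iter}
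Suppose \eqref{stand1} holds. Then for all $x\in X$ and $n\Ge0$ we have $a\Le h_n(x)\Le r(x)$, $|T_n|^2e_x=h_n(x)e_x$ and
\begin{align}\label{shift}
T_ne_x=\sum_{y\in\phi^{-1}(\{x\})}\sqrt{\frac{\mu_n(y)}{\mu_n(x)}}\;e_y.
\end{align}
\end{lem}
\begin{proof}
By \eqref{cc}, $h_0(x)$ is the mean of $\vartheta_x/\mu(x)$, and $r(y)\Le r(x)$ whenever $\phi(y)=x$. Since
\begin{align*}
h_{n+1}(x)=h_n(x)^{1/2}\sum_{y\in\phi^{-1}(\{x\})}\frac{\mu_n(y)}{\mu_n(\phi^{-1}(\{x\}))}\,h_n(y)^{1/2},
\end{align*}
the bounds on $h_n$ follow by induction. Formula \eqref{shift} is clear for $n=0$. If it holds for some $n$, then $|T_n|^2e_x=h_n(x)e_x$. Hence $|T_n|$ is invertible and $T_{n+1}=|T_n|^{1/2}T_n|T_n|^{-1/2}$. This multiplies the coefficient of $e_y$ in \eqref{shift} by $(h_n(y)/h_n(x))^{1/4}$, which gives \eqref{shift} for $n+1$.
\end{proof}

The consistent family determines the growth of the masses $\mu_n(x)$ and the limit of the moduli.

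\begin{pro}\label{growth}
Suppose \eqref{stand1} holds. Then
\begin{align}\label{twos}
\int t^{n/2}\vartheta_x(\mathrm dt)\Le\mu_n(x)\Le r(x)^{n/2}\mu(x),\quad x\in X,\ n\Ge0.
\end{align}
Moreover, $\mu_n(x)^{2/n}\to r(x)$ and $h_n(x)\nearrow r(x)$ as $n\to\infty$.
\end{pro}
\begin{proof}
The upper bound follows from Lemma \ref{iter}. The lower bound is an equality for $n=0$. If it holds for $n$, then by \eqref{cc} and the Cauchy-Schwarz inequality,
\begin{align*}
\mu_{n+1}(x)^2=\mu_n(x)\sum_{y\in\phi^{-1}(\{x\})}\mu_n(y)\Ge\int t^{\frac n2}\D\vartheta_x\int t^{\frac n2+1}\D\vartheta_x\Ge\Big(\int t^{\frac{n+1}2}\D\vartheta_x\Big)^2.
\end{align*}
This proves \eqref{twos}, and thus $\mu_n(x)^{2/n}\to r(x)$. By \eqref{subn} and Lemma \ref{mono}, $h_n(x)$ is nondecreasing in $n$. Its geometric means $(\mu_n(x)/\mu(x))^{2/n}$ tend to $r(x)$, so it tends to $r(x)$ as well.
\end{proof}

\subsection{\label{branch}A single branching vertex}
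By \eqref{shift} and Proposition \ref{growth}, the vector $T_ne_x$ turns towards those $y\in\phi^{-1}(\{x\})$ for which $r(y)$ is largest. We now exploit a tie.

\begin{thm}\label{diverge}
For every $a\in(0,1)$ there exists a subnormal composition operator $T$ in an $L^2$-space over a discrete measure space such that
\begin{enumerate}
\item[(i)] $a\Le T^*T\Le1$ and $\dim\ker T^*=1$,
\item[(ii)] there are orthonormal vectors $e,e',e''$ and integers $n_2<n_3<\cdots$ such that $T_{n_j}e\to e'$ along odd $j$ and $T_{n_j}e\to e''$ along even $j$.
\end{enumerate}
In particular, the Aluthge sequence of $T$ does not converge in the weak operator topology.
\end{thm}
\begin{proof}
Let $X=\{0,-1,-2,\ldots\}\cup(\{1,2\}\times\nbb)$. Set $\phi(k)=k-1$ for $k\Le0$, $\phi(i,1)=0$, and $\phi(i,k)=(i,k-1)$ for $k\Ge2$. Any two nonzero finite measures $\tau_1,\tau_2$ on $[a,1]$ give a family satisfying \eqref{cc}, namely
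\begin{align*}
\vartheta_{(i,k)}=t^k\tau_i\quad(k\Ge1),\qquad\vartheta_k=t^k(\tau_1+\tau_2)\quad(k\Le0).
\end{align*}
By \eqref{subn} and Lemma \ref{iter}, the corresponding $T$ is subnormal and $a\Le T^*T\Le1$. The fiber $\phi^{-1}(\{0\})$ has two points and every other fiber has one, so \eqref{shift} shows that $\dim\ker T^*=1$.

Set $q_n=\mu_n(1,1)/\mu_n(2,1)$. Then
\begin{align}\label{root}
T_ne_0=h_n(0)^{1/2}\,\frac{\sqrt{q_n}\,e_{(1,1)}+e_{(2,1)}}{\sqrt{1+q_n}}.
\end{align}
Since $\mu_{n+1}(i,k)^2=\mu_n(i,k)\mu_n(i,k+1)$, the number $q_n$ is a continuous function of the moments of $\tau_1$ and $\tau_2$ of orders $1,\ldots,n+1$.

Fix $a\Le t_1<t_2<\cdots$ with $t_j\to1$. We will take
\begin{align*}
\tau_1=\sum_{j\text{ odd}}c_j\delta_{t_j},\qquad\tau_2=\sum_{j\text{ even}}c_j\delta_{t_j},
\end{align*}
where $c_1=c_2=1$ and the other $c_j$ are chosen recursively. Suppose $c_1,\ldots,c_j$ have been chosen, $j\Ge2$, and consider the two measures formed by the first $j$ atoms. For them, Proposition \ref{growth} shows that $q_n\to\infty$ if $j$ is odd and $q_n\to0$ if $j$ is even. Choose $n_j$, larger than its predecessors, so that
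\begin{align}\label{alt}
q_{n_j}>j\ \text{ if $j$ is odd},\qquad q_{n_j}<1/j\ \text{ if $j$ is even}.
\end{align}
By continuity, there is $\kappa_j\in(0,1)$ such that \eqref{alt} survives the addition of measures on $[a,1]$ of total mass at most $\kappa_j$. Put $c_{j+1}=2^{-j}\min\{\kappa_2,\ldots,\kappa_j\}$.

Since $\sum_{l>j}c_l\Le\kappa_j$, the final measures satisfy \eqref{alt} for all $j\Ge2$. For them $r(0)=1$, and so $h_n(0)\to1$ by Proposition \ref{growth}. Now (ii) follows from \eqref{root}, with $e=e_0$, $e'=e_{(1,1)}$ and $e''=e_{(2,1)}$.
\end{proof}

By (i), the distance from $T$ to its polar factor, which is an isometry, is at most $1-\sqrt a$.

\section{THE INVERTIBLE CASE}
\subsection{\label{one}One step of the iteration}
Until Theorem \ref{converge} we assume that
\begin{align}\label{stand2}
\text{$T$ is invertible and semi-hyponormal, $\delta\in(0,1)$ and $\delta\Le|T|\Le1$.}
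\end{align}
The letters $C$ and $c$ stand for positive constants depending only on $\delta$, and in Section \ref{har} also on the parameter $\sigma$ introduced there. They may change from line to line.

Each $T_n$ is invertible, so $U_n$ is unitary in the polar decomposition $T_n=U_nA_n$. Put
\begin{gather*}
A_n'=U_n^*A_nU_n,\quad R_n=A_n^{1/2},\quad R_n'=(A_n')^{1/2},\quad D_n=A_n'-A_n,\quad V_n=U_n^*U_{n+1}.
\end{gather*}
By Lemma \ref{mono} and the inequality $\|\Delta(T)\|\Le\|T\|$, we have
\begin{align*}
\delta\Le A_n\Le A_{n+1}\Le1,\qquad D_n\Ge0.
\end{align*}
For $s\in[0,1]$, $b\in\{0,1\}$ and $t\in\rbb$ define
\begin{align*}
M_{n,s}&=(A_n^2+sR_nD_nR_n)^{1/2},& J_n&=R_nM_{n,s}^{-\frac12+\I t},\\
N_{n,s}&=\big(R_n'(A_n+sD_n+sU_n^*D_nU_n)R_n'\big)^{1/2},& K_n&=U_n^bR_n'N_{n,s}^{-\frac12+\I t}V_n.
\end{align*}
Since $A_n+D_n+U_n^*D_nU_n=U_n^*A_n'U_n$, both $M_{n,s}$ and $N_{n,s}$ lie between $\delta$ and $1$.

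\begin{lem}\label{step}
Suppose \eqref{stand2} holds. Then
\begin{gather}
R_n'R_n=V_nA_{n+1},\quad A_{n+1}=M_{n,1}=V_n^*N_{n,0}V_n,\quad A_{n+1}'=V_n^*N_{n,1}V_n,\label{polar}\\
A_{n+1}-A_n=\tfrac12\ebb(J_n^*D_nJ_n),\qquad D_{n+1}=\ebb(K_n^*D_nK_n).\label{mix}
\end{gather}
\end{lem}
\begin{proof}
Since $T_{n+1}=R_nU_nR_n=U_nR_n'R_n$, the polar decomposition of $R_n'R_n$ is $V_nA_{n+1}$. Hence $A_{n+1}^2=R_nA_n'R_n$ and $V_nA_{n+1}^2V_n^*=R_n'A_nR_n'$. Conjugating the first of these equalities by $U_n$, we get $U_n^*A_{n+1}U_n=N_{n,1}$. This proves \eqref{polar}. Consequently, $A_{n+1}-A_n=M_{n,1}-M_{n,0}$ and $D_{n+1}=V_n^*(N_{n,1}-N_{n,0})V_n$. Now apply \eqref{deriv} and \eqref{four}.
\end{proof}

\subsection{\label{dec}The rate of decay}
We need a polynomial bound for $\|D_n\|$. The argument is a quantitative operator version of a principle familiar from Ishikawa's work on averaged iterations \cite{ish}: if a nonincreasing displacement stays almost constant for too long, then the orbit cannot be bounded.

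\begin{pro}\label{decay}
If \eqref{stand2} holds, then $\|D_n\|\Le Cn^{-1/4}$ for all $n\Ge1$.
\end{pro}
\begin{proof}
Suppose $D_n\Le\varepsilon A_n$, where $0<\varepsilon\Le1/\delta$. We claim that
\begin{align}\label{gain}
\text{$D_l\Le(\varepsilon-c\varepsilon^3)A_l$ for all $l\Ge n+C\varepsilon^{-2}$.}
\end{align}
Granting this, $C\varepsilon^{-2}$ applications of \eqref{gain} halve $\varepsilon$, and they take at most $C\varepsilon^{-4}$ steps. Since $D_0\Le\delta^{-1}A_0$, summation over $\varepsilon=2^{-j}/\delta$ proves the proposition.

Put $\rho=1+\varepsilon$ and $Z_l=\rho A_l-A_l'=\varepsilon A_l-D_l$. Define positive maps by
\begin{align*}
\cscr_l(X)=V_l^*L_{\rho N_{l,0}}\big(R_l'(\rho X+U_l^*XU_l)R_l'\big)V_l.
\end{align*}
We have $\rho^2N_{l,0}^2-N_{l,1}^2=R_l'(\rho Z_l+U_l^*Z_lU_l)R_l'$ and, by \eqref{polar}, $Z_{l+1}=V_l^*(\rho N_{l,0}-N_{l,1})V_l$. So \eqref{conc} yields
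\begin{align}\label{sup1}
Z_{l+1}\Ge\cscr_l(Z_l).
\end{align}
Thus positivity of $Z_l$ persists, whatever the value of $\varepsilon$. In particular, $0\Le Z_l\Le\varepsilon$ for all $l\Ge n$. Since $A_l'\Le\rho A_l$ for such $l$, we also get
\begin{align}\label{sup2}
\cscr_l(A_l)\Le V_l^*L_{\rho N_{l,0}}(2\rho N_{l,0}^2)V_l=A_{l+1}.
\end{align}

Next we bound $\cscr_l(I)$ from below. Omit the index $l$, and write $N=N_{l,0}$ and $F=\sqrt\rho\,N-A'$. As $L_{\rho N}=\rho^{-1}L_N$ and $L_N(N)=\frac12$, we have
\begin{align*}
\cscr(I)=\frac{\rho+1}{2\sqrt\rho}-\frac{\rho+1}{\rho}\,V^*L_N(F)V.
\end{align*}
The operator $F$ solves $A'F+F\sqrt\rho\,N=R'ZR'$. By \eqref{sylv} and the Cauchy-Schwarz inequality in the variable $t$, every vector $\xi$ satisfies
\begin{align*}
|\is{L_N(F)\xi}{\xi}|&\Le\varepsilon^{1/2}\|\xi\|\int_0^\infty\!\!\int_0^\infty\E^{-\delta(u+t)}\big\|Z^{1/2}R'\E^{-(t+u\sqrt\rho)N}\xi\big\|\D t\D u\\
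&\Le C\varepsilon^{1/2}\|\xi\|\,\is{L_N(R'ZR')\xi}{\xi}^{1/2}.
\end{align*}
Moreover, $V^*L_N(R'ZR')V\Le\cscr(Z)\Le Z_{l+1}$, and $\frac{\rho+1}{2\sqrt\rho}\Ge1+2c_1\varepsilon^2$ with $c_1=c_1(\delta)>0$. The inequality between the arithmetic and geometric means now gives
\begin{align}\label{sub}
\cscr_l(I)\Ge\varkappa-C\varepsilon^{-1}Z_{l+1},\quad\text{where }\varkappa=1+c_1\varepsilon^2.
\end{align}

Let $q$ be the least integer with $\varkappa^q\Ge2/\delta$, so that $q\Le C\varepsilon^{-2}$. Put $I_{n+q}=I$ and $I_l=\cscr_{n+q-1}\circ\cdots\circ\cscr_l(I)$ for $n\Le l<n+q$. By \eqref{sub} and \eqref{sup1}, we have $I_l\Ge\varkappa I_{l+1}-C\varepsilon^{-1}Z_{n+q}$. By \eqref{sup2} and $I\Le\delta^{-1}A_n$, we have $I_n\Le\delta^{-1}$. Therefore
\begin{align*}
\tfrac12\varkappa^q\Ge I_n\Ge\varkappa^q\big(1-Cq\varepsilon^{-1}Z_{n+q}\big).
\end{align*}
Hence $Z_{n+q}\Ge c\varepsilon^3\Ge c\varepsilon^3A_{n+q}$, that is, $D_{n+q}\Le(\varepsilon-c\varepsilon^3)A_{n+q}$. This inequality persists by \eqref{sup1}, which proves \eqref{gain}.
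\end{proof}

\subsection{\label{har}The Harnack inequality}
Set $\wscr_n=\{U_n,U_n^*\}\cup\{A_n^{\I t}\colon|t|\Le1\}$. We say that $\mathrm H(\beta,\sigma)$ \emph{holds at} $n$ if
\begin{align*}
W^*(D_n+n^{-\beta})W\Le(1+n^{-\sigma})(D_n+n^{-\beta}),\quad W\in\wscr_n.
\end{align*}
Our aim is to reach some $\beta>1$, so that the added scalars become summable. We raise $\beta$ gradually, using each inequality to control the errors in the proof of the next.In Lemmas \ref{calc}--\ref{freeze} we assume the following.
\begin{align}\label{stand3}
\begin{minipage}{68ex}
Condition \eqref{stand2} holds, $\frac15\Le\beta\Le\frac65$, $0<\sigma\Le\frac1{40}$, the integer $n$ is large enough in terms of $\delta$ and $\sigma$, and $\mathrm H(\beta,\sigma)$ holds at $n$.
\end{minipage}
\end{align}
Symbols without a time index refer to time $n$. Put
\begin{align*}
\eta=n^{-\sigma},\qquad\omega=n^{-1/5},\qquad\gamma=n^{-\beta},\qquad S=(D+\gamma)^{1/2}.
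\end{align*}
By Proposition \ref{decay}, $\|S\|^2\Le2\omega$. We use two norms, both equivalent to the operator norm:
\begin{align*}
\nc X=\max\{\|X\|,\|SXS^{-1}\|,\|S^{-1}XS\|\},\qquad\nb X=\|S^{-1}XS^{-1}\|.
\end{align*}
They are invariant under taking adjoints, the first is submultiplicative, and
\begin{align}\label{norms}
\nb{YXZ}\Le\nc Y\nb X\nc Z,\qquad\nc X\Le2\omega\nb X,\qquad\nb D\Le1.
\end{align}
Condition $\mathrm H(\beta,\sigma)$ says that $\nc W^2\Le1+\eta$ for $W\in\wscr_n$. Hence the unitary operators $G(k,\tau)=U^kA^{\I\tau}$, $(k,\tau)\in\zbb\times\rbb$, satisfy
\begin{align}\label{words}
\nc{G(k,\tau)}\Le\E^{\eta(|k|+|\tau|+1)}.
\end{align}

\begin{lem}\label{calc}
Suppose \eqref{stand3} holds. Then
\begin{enumerate}
\item[(i)] $\nc A\Le C$, $\nc R\Le C$ and $\nb{[D,R]}\Le C\eta$.
\end{enumerate}
Furthermore, there exists $c_*=c_*(\delta,\sigma)>0$ with the following property. Call $X$ \emph{tame} if $\delta^2\Le X\Le1$ and $\min\{\nc{X-A},\nc{X-A^2}\}\Le c_*$. Let $X,Y$ be tame, and let $f(z)=z^{w+\I t}$ with $w\in[-1,1]$ and $t\in\rbb$. Then
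\begin{enumerate}
\item[(ii)] $\nc{f(X)}\Le C\E^{|t|}$,
\item[(iii)] $\|f(X)-f(Y)\|_*\Le C\E^{|t|}\|X-Y\|_*$ and $\|[f(X),Z]\|_*\Le C\E^{|t|}\|[X,Z]\|_*$ for every operator $Z$, where $*$ is either $\circ$ or $\bullet$.
\end{enumerate}
Assertions {\em (ii)} and {\em (iii)} also hold for $f=\log$, with $t=0$.
\end{lem}
\begin{proof}
Let $\psi$ be smooth in a neighborhood of $[\delta,1]$. Fourier inversion, applied to a smooth cutoff of $u\mapsto\psi(\E^u)$, gives $\psi(A)=\int g(t)A^{\I t}\D t$ with a Schwartz function $g$. For $|t|\Le1/\eta$ we have $\nc{A^{\I t}}\Le\E^2$. For all $t$ we have $\nc{A^{\I t}}\Le\|S\|\|S^{-1}\|\Le n$. Since $1/\eta=n^\sigma$ and $g$ decays faster than any power, $\nc{\psi(A)}$ is bounded by a constant which depends only on $\delta$, $\sigma$ and bounds for finitely many derivatives of $\psi$.

For $W\in\wscr_n$, condition $\mathrm H(\beta,\sigma)$ applied to $W$ and $W^*$ gives $\nb{W^*DW-D}\Le\eta$. Thus $\nb{[D,W]}\Le2\eta$. By the Leibniz rule, $\nb{[D,A^{\I t}]}\Le C\eta(1+|t|)$ for $|t|\Le1/\eta$. This norm never exceeds $2n$. Integrating against $g$, with $\psi(x)=\sqrt x$, completes the proof of (i).

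Fix a contour $\varUpsilon$ in $\{z\ne0\colon|\arg z|\Le1\}$ which surrounds $[\delta^2,1]$. By the first paragraph, $\nc{(z-A)^{-1}}$ and $\nc{(z-A^2)^{-1}}$ are at most $C$ on $\varUpsilon$. If $c_*$ is small, the Neumann series gives $\nc{(z-X)^{-1}}\Le C$ on $\varUpsilon$ for every tame $X$. Since $|f|\Le C\E^{|t|}$ on $\varUpsilon$, assertions (ii) and (iii) follow from the Cauchy formula, \eqref{norms} and the identities
\begin{align*}
(z-X)^{-1}-(z-Y)^{-1}&=(z-X)^{-1}(X-Y)(z-Y)^{-1},\\
[(z-X)^{-1},Z]&=(z-X)^{-1}[X,Z](z-X)^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{near}
For every $C_0\Ge1$ there is $C_1=C_1(C_0,\delta,\sigma)$ with the following property. Suppose \eqref{stand3} holds, $n$ is large also in terms of $C_0$, and $l$ satisfies
\begin{align*}
\nb{D_l}\Le C_0,\qquad d:=\nc{A_l-A}+\nc{U_l-U}\Le n^{-1/10}.
\end{align*}
Then $A_l$, $A_l'$, $A_{l+1}$, $M_{l,s}^2$ and $N_{l,s}^2$ are tame, and
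\begin{gather}
\nb{A_{l+1}-A_l}+\nb{V_l-I}+\nb{U_{l+1}-U_l}\Le C_1,\label{incr}\\
\nc{K_l-G(b,t)}\Le C_1(d+\omega)\E^{|t|}.\label{kraus}
\end{gather}
\end{lem}
\begin{proof}
Constants in this proof may depend on $C_0$. By \eqref{norms}, $\nc{D_l}\Le C\omega$. So, in the norm $\nc{\cdot}$, the operators $A_l$ and $A_l'$ are within $C(d+\omega)$ of $A$. By Lemma \ref{calc}, $R_l$ and $R_l'$ are within $C(d+\omega)$ of $R$. Hence $M_{l,s}^2$ and $N_{l,s}^2$ are within $C(d+\omega)$ of $A^2$. It follows from Lemma \ref{calc}(iii) that
\begin{align*}
\nb{R_l'-R_l}\Le C,\qquad\nb{A_{l+1}-A_l}=\nb{M_{l,1}-M_{l,0}}\Le C\nb{R_lD_lR_l}\Le C.
\end{align*}
In particular, $A_{l+1}$ is tame. By \eqref{polar},
\begin{align*}
V_l-I=\big((R_l'-R_l)R_l+A_l-A_{l+1}\big)A_{l+1}^{-1}.
\end{align*}
Together with $U_{l+1}-U_l=U_l(V_l-I)$, this gives \eqref{incr}. Finally, compare the four factors of $K_l$ with those of $U^b\cdot R\cdot A^{-\frac12+\I t}\cdot I=G(b,t)$. Lemma \ref{calc}, applied to $f(z)=z^{-\frac14+\frac{\I t}2}$ at $N_{l,s}^2$ and $A^2$, yields \eqref{kraus}.
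\end{proof}

The next lemma is the central step. It says that right multiplication by elements of $\wscr_{n+m}$ acts, approximately, as a translation of an auxiliary variable in $\zbb\times\rbb$.

\begin{lem}\label{freeze}
Suppose \eqref{stand3} holds and $1\Le m\Le n^\sigma$. Then there exist a random operator $\varPi$ and a random vector $\gb$ with law $\nu_m$ such that $D_{n+m}=\ebb(\varPi^*D\varPi)$ and
\begin{align}\label{approx}
\ebb\nc{\varPi W-G(\gb+g)}^2\Le Cm^4\omega^2,\quad W\in\wscr_{n+m},
\end{align}
where $g=(\pm1,0)$ for $W=U_{n+m}^{\pm1}$, and $g=(0,t)$ for $W=A_{n+m}^{\I t}$.
\end{lem}
\begin{proof}
Let $(b_j,s_j,t_j)$, $0\Le j<m$, be independent copies of $(b,s,t)$, and evaluate $K_{n+j}$ at the $j$th copy. Put $\varPi_j=K_nK_{n+1}\cdots K_{n+j-1}$, with $\varPi_0=I$. By \eqref{mix}, $D_{n+j}=\ebb(\varPi_j^*D\varPi_j)$.

By \eqref{words}, $(\ebb\nc{G(b,t)}^2)^{1/2}\Le1+c_0\eta$ with an absolute constant $c_0$. Set $C_0=2\E^{2c_0}$, and take $C_1$ from Lemma \ref{near}. We show by induction on $j\Le m$ that
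\begin{align}\label{ind}
\nb{D_{n+j}}\Le C_0,\qquad\nb{A_{n+j}-A}+\nb{U_{n+j}-U}\Le C_1j.
\end{align}
This is true for $j=0$. Suppose it holds for all indices up to $j<m$. At these times $d\Le2C_1m\omega\Le n^{-1/10}$, so Lemma \ref{near} applies. The second inequality for $j+1$ follows from \eqref{incr}. By \eqref{kraus},
\begin{align}\label{k2}
(\ebb\nc{K_{n+l}}^2)^{1/2}\Le1+c_0\eta+Cm\omega,\quad0\Le l\Le j.
\end{align}
Since $m\eta\Le1$ and $m^2\omega\Le n^{-3/20}$, independence gives
\begin{align*}
\nb{D_{n+j+1}}\Le\ebb\nc{\varPi_{j+1}}^2\Le\exp(2c_0+Cm^2\omega)\Le C_0.
\end{align*}
Thus \eqref{ind} is proved.

We now estimate the failure of $G$ to be a homomorphism. We have
\begin{align*}
[A^{\I\tau},U]=U\big((A')^{\I\tau}-A^{\I\tau}\big)=\I U\int_0^\tau(A')^{\I(\tau-u)}(\log A'-\log A)A^{\I u}\D u.
\end{align*}
Here $(A')^{\I u}=U^*A^{\I u}U$, and $\nc{\log A'-\log A}\Le C\omega$ by Lemma \ref{calc}. Also, $[A^{\I\tau},U^*]=-U^*[A^{\I\tau},U]U^*$. Hence, by \eqref{words}, for $|k|\Le m$ and $|k'|\Le1$,
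\begin{align}\label{hom}
\nc{G(k,\tau)G(k',t)-G(k+k',\tau+t)}\Le C\omega|\tau|\E^{\eta(|\tau|+|t|)}.
\end{align}

Let $\gb_j=(k_j,\tau_j)=\sum_{l<j}(b_l,t_l)$. Then $\ebb\,\E^{4\eta|\tau_j|}\Le2(\cos2\eta)^{-m}\Le C$ and $\ebb\,\tau_j^4\Le Cm^2$. Write
\begin{multline*}
\varPi_{j+1}-G(\gb_{j+1})=(\varPi_j-G(\gb_j))K_{n+j}+G(\gb_j)\big(K_{n+j}-G(b_j,t_j)\big)\\
+\big(G(\gb_j)G(b_j,t_j)-G(\gb_{j+1})\big).
\end{multline*}
Set $\xi_j=(\ebb\nc{\varPi_j-G(\gb_j)}^2)^{1/2}$. By independence, \eqref{k2}, \eqref{kraus} and \eqref{hom}, we have $\xi_{j+1}\Le(1+C/m)\xi_j+Cm\omega$. Therefore $\xi_m\Le Cm^2\omega$.

Finally, \eqref{ind} and Lemma \ref{calc}(iii) give $\nc{W-G(g)}\Le Cm\omega$ for $W\in\wscr_{n+m}$. The same decomposition, with $W$ and $g$ in place of $K_{n+j}$ and $(b_j,t_j)$, proves \eqref{approx} for $\varPi=\varPi_m$ and $\gb=\gb_m$.
\end{proof}

\begin{pro}\label{harnack}
There is an absolute constant $\sigma\in(0,\frac1{40}]$ such that, under \eqref{stand2}, $\mathrm H(\frac65,\sigma)$ holds at all $n\Ge n_0(\delta)$.
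\end{pro}
\begin{proof}
By Proposition \ref{decay}, $\mathrm H(\frac15,\frac1{40})$ holds at all large $n$. It therefore suffices to prove the following: if $\frac15\Le\beta\Le1$, $\sigma\Le\frac1{40}$ and $\mathrm H(\beta,\sigma)$ holds at all large times, then so does $\mathrm H(\beta+\frac15,\frac\sigma4)$.

Every large integer can be written as $n+m$ with $\frac12n^\sigma\Le m\Le n^\sigma$. Use the notation of \eqref{stand3} and Lemma \ref{freeze}, and put
\begin{align*}
\theta=m^{-1/3},\qquad Y_g=\ebb\big(G(\gb+g)^*DG(\gb+g)\big).
\end{align*}
For arbitrary operators $X$ and $Y$ we have
\begin{align*}
X^*DX\Le(1+\theta)Y^*DY+2\theta^{-1}\nc{X-Y}^2S^2.
\end{align*}
Apply this with \eqref{approx}, once for $W\in\wscr_{n+m}$ and once, in the opposite direction, for $W=I$. For large $n$ we have $C\theta^{-1}m^4\omega^2\Le\theta\omega$, and so
\begin{align}\label{two}
W^*D_{n+m}W\Le(1+\theta)Y_g+\theta\omega S^2,\qquad Y_0\Le(1+\theta)D_{n+m}+\theta\omega S^2.
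\end{align}

With probability at least $\frac12$ the second coordinate of $\gb$ lies in $[-m,m]$. In that event $\nc{G(\gb)^{-1}}\Le\E^3$ by \eqref{words}, which implies that $S^2\Le CG(\gb)^*S^2G(\gb)$. Taking expectations, we get
\begin{align*}
S^2\Le C(Y_0+\gamma).
\end{align*}
Next, Lemma \ref{transl} compares the laws of $\gb+g$ and $\gb$. Since $0\Le G^*DG\Le1$, it gives
\begin{align*}
Y_g\Le(1+C\theta)Y_0+C\E^{-cm^{1/3}}\Le(1+C\theta)Y_0+\theta\omega\gamma.
\end{align*}
Substitute the last two displays into \eqref{two}. The second inequality there becomes $Y_0\Le(1+C\theta)D_{n+m}+C\theta\omega\gamma$, and then the first becomes
\begin{align*}
W^*D_{n+m}W\Le(1+C\theta)D_{n+m}+C\theta\omega\gamma.
\end{align*}
It remains to note that $\omega\gamma\Le C(n+m)^{-\beta-1/5}$ and that $C\theta\Le(n+m)^{-\sigma/4}$ for large $n$.
\end{proof}

\subsection{\label{con}Convergence}
We can now prove the positive result.

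\begin{thm}\label{converge}
Let $T$ be log-hyponormal; for example, let $T$ be invertible and $p$-hyponormal for some $p>0$. Let $T_n=U_n|T_n|$ be the polar decomposition of $\Delta^n(T)$. Then there is a unitary operator $U_\infty$ such that
\begin{align}\label{rate}
\|U_n-U_\infty\|\Le Cn^{-\sigma},\quad n\Ge1,
\end{align}
where $\sigma>0$ is an absolute constant and $C$ depends only on $\|T\|\|T^{-1}\|$. Moreover, there is an invertible normal operator $Q$ such that $T_n\to Q$ and $T_n^*\to Q^*$ in the strong operator topology.
\end{thm}
\begin{proof}
Replacing $T$ by a positive multiple of $\Delta(T)$ and using \eqref{tana}, we may assume that \eqref{stand2} holds with $\delta=(2\|T\|\|T^{-1}\|)^{-1}$. Take $\sigma$ from Proposition \ref{harnack}. For each large $n$, condition \eqref{stand3} holds with $\beta=\frac65$, and Lemma \ref{near} applies with $l=n$ and $C_0=1$. We write $S_n$ for the corresponding operator $S$.

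{\em Step} 1. There is $n_1=n_1(\delta)$ such that $\sum_{n\Ge n_1}S_n^2\Le C$.

For $|t|\Le1$, Lemma \ref{calc}(ii) gives $\nc{J_n^{-1}}\Le C$, and hence $J_n^*S_n^2J_n\Ge cS_n^2$. Also $J_n^*J_n\Le\delta^{-1}$. Thus $J_n^*D_nJ_n\Ge cS_n^2-\delta^{-1}n^{-6/5}$ for such $t$. For all other $t$ this operator is positive. By \eqref{mix},
\begin{align*}
S_n^2\Le C(A_{n+1}-A_n)+Cn^{-6/5}.
\end{align*}
The partial sums of the right-hand sides are bounded.

{\em Step} 2. $\|S_n^{-1}(U_{n+1}-U_n)S_n^{-1}\|\Le Cn^{-\sigma}$ for large $n$.

Since $[A',R]=[D,R]$, parts (i) and (iii) of Lemma \ref{calc} give $\nb{[R',R]}\Le C\eta$. By \eqref{polar}, $[R',R]=VA_{n+1}-A_{n+1}V^*$. Put $X=V-I$. Then $X^*X=2-V-V^*$, and therefore
\begin{align*}
A_{n+1}X+XA_{n+1}=[R',R]-A_{n+1}X^*X.
\end{align*}
By \eqref{incr} and \eqref{norms}, $\nb{X^*X}\Le\nc X\nb X\Le C\omega$. So the right-hand side has $\bullet$-norm at most $C\eta$. Solve for $X$ by means of \eqref{four}. As $A_{n+1}$ is tame and $\ebb\,\E^{2|t|}<\infty$, Lemma \ref{calc}(ii) yields $\nb X\Le C\eta$. Since $U_{n+1}-U_n=UX$, Step 2 follows.

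{\em Step} 3. Let $n'>n$ be large and let $x,y$ be vectors. Steps 1 and 2 and the Cauchy-Schwarz inequality give
\begin{align*}
|\is{(U_{n'}-U_n)x}{y}|\Le Cn^{-\sigma}\sum_{l\Ge n}\|S_lx\|\|S_ly\|\Le Cn^{-\sigma}\|x\|\|y\|.
\end{align*}
This proves \eqref{rate}. The increasing bounded sequence $\{A_n\}$ converges strongly to some $A_\infty\Ge\delta$. Since $\|U_n^*A_nU_n-A_n\|\to0$ by Proposition \ref{decay}, $A_\infty$ commutes with $U_\infty$. Hence $Q=U_\infty A_\infty$ is normal and invertible, and both $U_nA_n\to Q$ and $A_nU_n^*\to Q^*$ strongly.
\end{proof}

\begin{cor}
If $T$ is invertible and $T^*$ is log-hyponormal, then the Aluthge sequence of $T$ converges strongly to a normal operator.
\end{cor}
\begin{proof}
The operator $T^\sharp=(T^*)^{-1}=U|T|^{-1}$ is log-hyponormal, and $\Delta(T^\sharp)=\Delta(T)^\sharp$. Thus $\Delta^n(T)=\Delta^n(T^\sharp)^\sharp$. Now apply Theorem \ref{converge} to $T^\sharp$, noting that the operators $\Delta^n(T)$ are uniformly bounded.
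\end{proof}

A Fredholm hyponormal operator has nonpositive index. Within this class the two main theorems fit together exactly.

\begin{cor}
For an integer $k\Ge0$, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] the Aluthge sequence of every Fredholm hyponormal operator of index $-k$ converges strongly,
\item[(ii)] the Aluthge sequence of every Fredholm subnormal operator of index $-k$ converges weakly,
\item[(iii)] $k=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii) Obvious.

(ii)$\Rightarrow$(iii) If $k\Ge1$, the orthogonal sum of $k$ copies of the operator from Theorem \ref{diverge} violates (ii).

(iii)$\Rightarrow$(i) If $T$ is hyponormal, then $\ker T\subseteq\ker T^*$. If the index is zero, these spaces coincide. Then $T$ is the orthogonal sum of a zero operator and an invertible hyponormal operator, and Theorem \ref{converge} applies.
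\end{proof}

\begin{rem}
The exponent $\sigma$ obtained above is very small, and we do not know its best value. The proof of Theorem \ref{converge} uses the lower bound $|T|\Ge\delta$ throughout. It gives no information on noninvertible hyponormal operators with dense range.
\end{rem}

\appendix
\numberwithin{thm}{section}
\section{Translates of the measures $\nu_m$}
\begin{lem}\label{transl}
There are absolute constants $C,c>0$ with the following property. For all large $m$ and all $g\in\{-1,0,1\}\times[-1,1]$, the translate $\nu_m^g$ of $\nu_m$ by $g$ satisfies
\begin{align*}
\nu_m^g\Le(1+Cm^{-1/3})\nu_m+\nu',
\end{align*}
where $\nu'$ is a measure of total mass at most $C\E^{-cm^{1/3}}$.
\end{lem}
\begin{proof}
Let $\varXi=\{(k,\tau)\colon|k-\frac m2|\Le m^{2/3},\ |\tau|\Le m^{2/3}\}$, and let $\nu'$ be the restriction of $\nu_m^g$ to the complement of $\varXi$. The exponential Chebyshev inequality with parameter $m^{-1/3}$ gives the bound on the mass of $\nu'$.

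The measure $\nu_m$ is the product of the binomial law and the law with characteristic function $(\cosh\frac u2)^{-m}$. On $\varXi$, the ratios $\binom m{k\pm1}/\binom mk$ are at most $1+Cm^{-1/3}$. By the beta integral and the product formula for the gamma function, the second law has a density $f_m$ proportional to
\begin{align*}
\big|\Gamma(\tfrac m2+\I\tau)\big|^2=\Gamma(\tfrac m2)^2\prod_{l=0}^\infty\Big(1+\frac{\tau^2}{(\frac m2+l)^2}\Big)^{-1}.
\end{align*}
Hence $|f_m'(\tau)/f_m(\tau)|\Le2|\tau|\sum_{l\Ge0}(\frac m2+l)^{-2}\Le C|\tau|/m$. It follows that $\mathrm d\nu_m^g/\mathrm d\nu_m\Le1+Cm^{-1/3}$ on $\varXi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alu} A. Aluthge, On $p$-hyponormal operators for $0<p<1$, \emph{Integral Equations Operator Theory} \textbf{13} (1990), 307--315.
\bibitem{an-ya} T. Ando, T. Yamazaki, The iterated Aluthge transforms of a 2-by-2 matrix converge, \emph{Linear Algebra Appl.} \textbf{375} (2003), 299--309.
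\bibitem{aps} J. Antezana, E. R. Pujals, D. Stojanoff, The iterated Aluthge transforms of a matrix converge, \emph{Adv. Math.} \textbf{226} (2011), 1591--1620.
\bibitem{bh-ro} R. Bhatia, P. Rosenthal, How and why to solve the operator equation $AX-XB=Y$, \emph{Bull. London Math. Soc.} \textbf{29} (1997), 1--21.
\bibitem{bjjs} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal composition operators in $L^2$-spaces, \emph{J. Funct. Anal.} \textbf{269} (2015), 2110--2164. Theorem numbers refer to the arXiv version of 2013.
\bibitem{cjl} M. Ch\=o, I. B. Jung, W. Y. Lee, On Aluthge transforms of $p$-hyponormal operators, \emph{Integral Equations Operator Theory} \textbf{53} (2005), 321--329.
\bibitem{dy-sc} K. Dykema, H. Schultz, Brown measure and iterates of the Aluthge transform for some operators arising from measurable actions, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6583--6593.
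\bibitem{ish} S. Ishikawa, Fixed points and iteration of a nonexpansive mapping in a Banach space, \emph{Proc. Amer. Math. Soc.} \textbf{59} (1976), 65--71.
\bibitem{jkp1} I. B. Jung, E. Ko, C. Pearcy, Aluthge transforms of operators, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 437--448.
\bibitem{jkp2} I. B. Jung, E. Ko, C. Pearcy, The iterated Aluthge transform of an operator, \emph{Integral Equations Operator Theory} \textbf{45} (2003), 375--387.
\bibitem{koz} G. Kozma, A graph counterexample to Davies' conjecture, \emph{Rev. Mat. Iberoam.} \textbf{30} (2014), 1--12.
\bibitem{lam} A. Lambert, Normal extensions of subnormal composition operators, \emph{Michigan Math. J.} \textbf{35} (1988), 443--450.
\bibitem{li-yau} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.
\bibitem{os-ya} H. Osaka, T. Yamazaki, Limit of iteration of the induced Aluthge transformations of centered operators, preprint, 2024.
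\bibitem{tan} K. Tanahashi, On log-hyponormal operators, \emph{Integral Equations Operator Theory} \textbf{34} (1999), 364--372.
\bibitem{tre} J. Trepkowski, Aluthge transforms of weighted shifts on directed trees, \emph{J. Math. Anal. Appl.} \textbf{425} (2015), 886--899.
\bibitem{yam} T. Yamazaki, An expression of spectral radius via Aluthge transformation, \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 1131--1137.
\end{thebibliography}
\end{document}
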